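\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\dive}{div}

\title[Fractional maximal functions and level sets]{Regularity of fractional maximal functions through level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short real-variable proof of the endpoint gradient bound of Beltran, Ramos and Saari for lacunary and smooth fractional maximal functions in dimensions $n\geq 2$. The same estimate yields Weigt's endpoint bound for the centred fractional Hardy--Littlewood maximal function.
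\end{abstract}

\maketitle

\section{Introduction}

Write $g_t(x)=t^{-n}g(x/t)$ and $\chi=1_{B(0,1)}/|B(0,1)|$. For $0\leq\alpha<n$, the centred fractional maximal function of $f$ is
\[
M_\alpha f(x)=\sup_{t>0}t^\alpha|\chi_t*f(x)|.
\]
When $\alpha\geq1$, Kinnunen and Saksman \cite{KS} bounded $|\nabla M_\alpha|f||$ pointwise by a multiple of $M_{\alpha-1}|f|$, and Carneiro and Madrid \cite{CM} deduced the endpoint inequality
\begin{equation}\label{eq:endpoint}
\norm{\nabla M_\alpha|f|}_{L^{n/(n-\alpha)}}\leq C\norm{\nabla f}_{L^1}.
\end{equation}
In the range $0<\alpha<1$, Beltran, Ramos and Saari \cite{BRS} proved its analogue for the operators
\[
M_\alpha^{lac}f(x)=\sup_{k\in\Z}2^{k\alpha}|\chi_{2^k}*f(x)|,
\qquad
M_\alpha^\varphi f(x)=\sup_{t>0}t^\alpha|\varphi_t*f(x)|.
\]
Our main purpose is to give an elementary proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BRS}}]\label{thm:main}
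Let $n\geq2$, $0<\alpha<1$ and $p=n/(n-\alpha)$. Let $\varphi$ be a Schwartz function and $\mathcal M_\alpha\in\{M_\alpha^{lac},M_\alpha^\varphi\}$. If $f\in\dot{\BV}(\R^n)$, then $\mathcal M_\alpha f$ is either identically infinite, or weakly differentiable with
\[
\norm{\nabla\mathcal M_\alpha f}_{L^p}\leq C(n,\alpha,\varphi)\,|f|_{\BV}.
\]
\end{theorem}

The first alternative, tacitly excluded in \cite{BRS}, occurs only when $f$ has a non-zero constant value at infinity; see \S\S\ref{sec:bv}.

The argument in \cite{BRS} combines the Mikhlin--H\"ormander theorem, Littlewood--Paley theory, Bessel function estimates, a $g$-function, interpolation and the refined Gagliardo--Nirenberg inequality of Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}. Ours needs none of these. The coarea formula reduces the problem to indicator functions. At a single scale, we place a difference quotient either on the indicator or on the kernel and apply Young's inequality. The resulting bounds form two geometric series, whose sum is controlled by the isoperimetric inequality. Both operators are treated at once, because only two $L^1$ norms of the kernel enter. The proof occupies \S\S\ref{sec:model}--\ref{sec:lac}, after the standard facts of \S\ref{sec:prelim}. Less regular kernels, such as the example $(1-|x|^2)_+^\epsilon$ of \cite{BRS}, are covered in \S\S\ref{sec:rough}.

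The method comes from the theory of $L^1$ Sobolev inequalities. The reduction to sets goes back to Federer--Fleming and Maz'ya, and Spector \cite{Spector} used it to estimate Riesz potentials of gradients. His paper also gives references for the older embeddings of $\BV$ into Besov spaces. The closest argument to ours is due to Hernandez, Rai\c{t}\u{a} and Spector \cite{HRS}. They sum heat extensions of divergence-free and curl-free fields over all scales, by interpolating two $L^1$ and two $L^\infty$ bounds on each atom. Proposition \ref{prop:model} below is a version of their scheme with three bounds, in which the heat kernel is replaced by a supremum over possibly discontinuous kernels.

Inequality \eqref{eq:endpoint} itself was proved for $0<\alpha<1$ by Weigt \cite{Weigt}, by means of a Vitali-type covering, a passage to dyadic cubes and his earlier work on the dyadic maximal function. It concerns a different operator and does not formally contain Theorem \ref{thm:main}. For the limiting case $\alpha=0$, which our method does not reach, see Kurka \cite{Kurka} when $n=1$ and the recent preprints \cite{OpenAI,Long} when $n\geq2$.

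In the second part of the paper we show that, for $n\geq 2$, Weigt's centred endpoint bound follows in a few lines from our estimate for Lipschitz kernels.

\begin{theorem}[\cite{Weigt}]\label{thm:weigt}
Let $n\geq2$, $0<\alpha<1$ and $p=n/(n-\alpha)$. If $f\in\dot{\BV}\cap L^{n/(n-1)}$, then $M_\alpha|f|$ is weakly differentiable and
\[
\norm{\nabla M_\alpha|f|}_{L^p}\leq C(n,\alpha)\,|f|_{\BV}.
\]
\end{theorem}

The separate theorem of \cite{BRS} on spherical means is not considered here.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\geq2$, $0<\alpha<1$ and $p=n/(n-\alpha)$, so that $1<p<2$. Functions are real valued and defined on $\R^n$. We write $X\lesssim Y$ for $X\leq CY$, where $C$ depends only on $n$, $\alpha$ and any fixed kernels. The set of integer powers of two is denoted by $2^\Z$.

\subsection{BV space}\label{sec:bv}
The space $\dot{\BV}$ consists of those $f\in L^1_{loc}$ whose distributional gradient is a finite measure, and $|f|_{\BV}$ is the total variation of that measure. The perimeter of a set is $P(E)=|1_E|_{\BV}$. We use the coarea formula and the isoperimetric inequality \cite[Theorems 3.40 and 3.46]{AFP}:
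\begin{align}
|f|_{\BV}&=\int_\R P(\{f>\lambda\})\,d\lambda,\label{eq:coarea}\\
\min\{|E|,|\R^n\setminus E|\}&\lesssim P(E)^{n/(n-1)}.\label{eq:iso}
\end{align}

For every $f\in\dot{\BV}$ there is a constant $c$ with $f-c\in L^{n/(n-1)}$ \cite[Theorem 3.47]{AFP}. If $\varphi$ is a Schwartz function or $\chi$, H\"older's inequality shows that $\varphi_t*f\to c\int\varphi$ as $t\to\infty$. If this limit is non-zero, the maximal function in Theorem \ref{thm:main} is identically infinite. Otherwise, subtracting $c$ from $f$ does not change it. We may therefore assume that $f\in L^{n/(n-1)}$.

\subsection{Finite differences}\label{sec:diff}
For $h\neq0$, let $D^hf(x)=(f(x+h)-f(x))/|h|$. Mollification and the fundamental theorem of calculus give
\begin{equation}\label{eq:diffBV}
\norm{D^hf}_{L^1}\leq|f|_{\BV}.
\end{equation}
In the other direction, since $p>1$, any $u\in L^1_{loc}$ satisfies
\begin{equation}\label{eq:diffLp}
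\norm{\nabla u}_{L^p}\lesssim\sup_{h\neq0}\norm{D^hu}_{L^p},
\end{equation}
and the weak gradient exists if the right side is finite \cite[\S5.8.2]{Evans}. For maximal functions this takes the following familiar form.

\begin{lemma}\label{lem:diff}
Let $\mathcal Mg=\sup_{j\in\N}|\kappa^j*g|$ with $\kappa^j\in L^1$. If $f\in L^{n/(n-1)}$ and $\norm{\mathcal MD^hf}_{L^p}\leq\Lambda$ for all $h\ne0$, then $\mathcal Mf$ is weakly differentiable and $\norm{\nabla\mathcal Mf}_{L^p}\lesssim\Lambda$.
\end{lemma}

\begin{proof}
The functions $u_N=\max_{j\leq N}|\kappa^j*f|$ lie in $L^{n/(n-1)}$ and satisfy $|D^hu_N|\leq\mathcal MD^hf$. By \eqref{eq:diffLp} and Sobolev's inequality, they are bounded in $L^{np/(n-p)}$. Their increasing limit $\mathcal Mf$ is thus locally integrable and satisfies $|D^h\mathcal Mf|\leq\mathcal MD^hf$ almost everywhere. Apply \eqref{eq:diffLp} again.
\end{proof}

\section{Endpoint results}

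\subsection{A model result}\label{sec:model}
We begin with one set and one scale. Let $\K$ be a countable family of kernels such that, for some $A<\infty$ and all $h\neq0$,
\begin{equation}\label{eq:kernel}
\Big\lVert\sup_{\kappa\in\K}|\kappa|\Big\rVert_{L^1}\leq A,
\qquad
\Big\lVert\sup_{\kappa\in\K}|D^h\kappa|\Big\rVert_{L^1}\leq A.
\end{equation}
For $r>0$, put $T_rg=\sup_{\kappa\in\K}|\kappa_r*g|$.

\begin{proposition}\label{prop:model}
Let $E$ be a set with $P(E)=\ell^{n-1}$, where $0<\ell<\infty$. Then, for all $r>0$ and $h\neq0$,
\begin{equation}\label{eq:model}
r^\alpha\norm{T_rD^h1_E}_{L^p}\lesssim A\,P(E)\,m(r/\ell),
\qquad m(s):=\min\{s^{\alpha-\alpha/n},s^{\alpha-1}\}.
\end{equation}
\end{proposition}

\begin{proof}
Passing to the complement of $E$ only changes the sign of $D^h1_E$, so by \eqref{eq:iso} we may assume that $|E|\lesssim\ell^n$. Let $u=T_rD^h1_E$. Since $D^h$ commutes with convolution,
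\[
u\leq\Big(\sup_{\kappa\in\K}|\kappa_r|\Big)*|D^h1_E|
\qquad\text{and}\qquad
u\leq\Big(\sup_{\kappa\in\K}|D^h(\kappa_r)|\Big)*1_E .
\]
The first supremum has $L^1$ norm at most $A$. The second has $L^1$ norm at most $A/r$, because $D^h(\kappa_r)=r^{-1}(D^{h/r}\kappa)_r$. Young's inequality and \eqref{eq:diffBV} now give
\[
\norm{u}_{L^1}\leq A\,P(E),\qquad
\norm{u}_{L^1}\leq\frac Ar|E|,\qquad
\norm{u}_{L^\infty}\leq\frac Ar .
\]
Consequently,
\[
\norm{u}_{L^p}\leq\norm{u}_{L^\infty}^{1-1/p}\norm{u}_{L^1}^{1/p}
\lesssim\frac Ar\min\{r\ell^{n-1},\ell^n\}^{1/p}.
\]
Multiplying by $r^\alpha$ and substituting $1/p=1-\alpha/n$, we obtain \eqref{eq:model}.
\end{proof}

\subsection{Extension to the full supremum}\label{sec:full}
Set $M_\alpha^\K g=\sup_{r\in2^\Z}r^\alpha T_rg$.

\begin{proposition}\label{prop:full}
If $\K$ satisfies \eqref{eq:kernel}, then for all $f\in\dot{\BV}$ and $h\neq0$,
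\[
\norm{M_\alpha^\K D^hf}_{L^p}\leq\sum_{r\in2^\Z}r^\alpha\norm{T_rD^hf}_{L^p}\lesssim A\,|f|_{\BV}.
\]
\end{proposition}

\begin{proof}
The first inequality is the triangle inequality. As $n\geq2$ and $0<\alpha<1$, one exponent in the definition of $m$ is positive and the other is negative. Hence $\sum_{r\in2^\Z}m(r/\ell)\lesssim1$ uniformly in $\ell$, and \eqref{eq:model} gives the second inequality when $f=1_E$. (If $P(E)=0$, then $D^h1_E=0$ almost everywhere.)

For general $f$, let $E_\lambda=\{f>\lambda\}$. Then $D^hf=\int_\R D^h1_{E_\lambda}\,d\lambda$, and the integral converges absolutely in $L^1$ by \eqref{eq:diffBV} and \eqref{eq:coarea}. Thus $T_rD^hf\leq\int_\R T_rD^h1_{E_\lambda}\,d\lambda$ almost everywhere. By Minkowski's inequality and \eqref{eq:coarea},
\[
\sum_{r\in2^\Z}r^\alpha\norm{T_rD^hf}_{L^p}
\lesssim A\int_\R P(E_\lambda)\,d\lambda=A\,|f|_{\BV}.\qedhere
\]
\end{proof}

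In view of Lemma \ref{lem:diff}, it remains to write each operator in Theorem \ref{thm:main} as $M_\alpha^\K$ with $\K$ satisfying \eqref{eq:kernel}.

\subsection{Smooth kernel}\label{sec:smooth}
Let $\varphi$ be a Schwartz function, or just a Lipschitz function with $|\varphi|+|\nabla\varphi|\lesssim w$, where $w(x)=(1+|x|)^{-n-1}$. Take
\begin{equation}\label{eq:family}
\K=\{t^\alpha\varphi_t:t\in[1,2]\cap\Q\}.
\end{equation}
For $g\in L^{n/(n-1)}$ the map $t\mapsto\varphi_t*g(x)$ is continuous, so $M_\alpha^\varphi g=M_\alpha^\K g$. Uniformly in $\kappa\in\K$,
\[
|\kappa(x)|\lesssim w(x),\qquad |D^h\kappa(x)|\lesssim\int_0^1w(x+sh)\,ds.
\]
Integration in $x$ gives \eqref{eq:kernel}.

\subsection{Lacunary set of radii}\label{sec:lac}
Take $\K=\{\chi\}$, so that $M_\alpha^{lac}=M_\alpha^\K$. Condition \eqref{eq:kernel} holds because $\norm{\chi}_{L^1}=1$ and $\norm{D^h\chi}_{L^1}\leq|\chi|_{\BV}=n$. This completes the proof of Theorem \ref{thm:main}. \qed

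\subsection{Rougher kernels}\label{sec:rough}
The same argument applies to kernels that are well approximated by their mollifications.

\begin{proposition}\label{prop:rough}
Let $\varphi$ have an integrable, radially decreasing majorant $\Phi$. Suppose that, for some Schwartz function $\eta$ and some $\epsilon>0$,
\begin{equation}\label{eq:approx}
R^\delta:=\sup_{t\in[1,2]\cap\Q}|\varphi_t-\varphi_t*\eta_\delta|
\quad\text{satisfies}\quad
\norm{R^\delta}_{L^p}\lesssim\delta^\epsilon\quad(0<\delta\leq1).
\end{equation}
Then $\norm{\nabla M_\alpha^\varphi f}_{L^p}\lesssim|f|_{\BV}$ for all $f\in\dot{\BV}\cap L^{n/(n-1)}$.
\end{proposition}

\begin{proof}
Define $\K$ by \eqref{eq:family}. The part of $\varphi$ outside $B(0,s)$ lies in $L^n$, and the part inside contributes at most $M_0|f|(x)\int_{B(0,s)}\Phi$ to $|\varphi_t*f(x)|$. Letting $s\to0$, we see that $t\mapsto\varphi_t*f(x)$ is continuous wherever $M_0|f|(x)<\infty$. Thus $M_\alpha^\varphi f=M_\alpha^\K f$ almost everywhere.

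The function $\sup_{\kappa\in\K}|\kappa|\leq2\Phi(\cdot/2)$ is integrable, and $\norm{D^h(\eta_\delta)}_{L^1}\lesssim\delta^{-1}$. Hence the family $\{\kappa*\eta_\delta:\kappa\in\K\}$ satisfies \eqref{eq:kernel} with $A\lesssim\delta^{-1}$, and we apply Proposition \ref{prop:model} to it. The remainders $\kappa-\kappa*\eta_\delta$ are bounded by $2R^\delta$, and $r^\alpha\norm{(R^\delta)_r}_{L^p}=\norm{R^\delta}_{L^p}$. To these we apply Young's inequality and \eqref{eq:diffBV}. Together, the two estimates give
\[
r^\alpha\norm{T_rD^h1_E}_{L^p}\lesssim P(E)\big(\delta^{-1}m(r/\ell)+\delta^\epsilon\big).
\]
The choice $\delta=m(r/\ell)^{1/(1+\epsilon)}\leq 1$ yields \eqref{eq:model} with $m^{\epsilon/(1+\epsilon)}$ in place of $m$. This is still summable over $r\in2^\Z$, and we conclude as in \S\S\ref{sec:full}.
\end{proof}

Every compactly supported H\"older continuous kernel, in particular $(1-|x|^2)_+^\epsilon$, satisfies \eqref{eq:approx} with a compactly supported mollifier $\eta$ and some positive exponent.

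\begin{remark}
The extension to non-Schwartz kernels in \cite[\S3.3]{BRS} rests on the bound
\begin{equation}\label{eq:L2}
\Big\lVert\sup_{1\leq t\leq2}|\varphi_t*g|\Big\rVert_{L^2}\lesssim\delta^{n/2+\epsilon}\norm{g}_{L^2}
\end{equation}
for Schwartz functions $g$ with $\widehat g$ supported in $\{1\leq\delta|\xi|\leq4\}$, $0<\delta\leq1$. Proposition \ref{prop:rough} covers every kernel that obeys \eqref{eq:L2} and has a majorant $\Phi$ as above. Indeed, choose $\widehat\eta$ equal to one on $B(0,1)$ and supported in $B(0,2)$, and let $g=\eta_{\delta/2}-\eta_\delta$. The supremum in \eqref{eq:L2} then has $L^2$ norm $O(\delta^\epsilon)$ and $L^1$ norm $O(1)$, hence $L^p$ norm $O(\delta^{2\alpha\epsilon/n})$. Summing over $\delta,\delta/2,\delta/4,\dots$ gives \eqref{eq:approx} with exponent $2\alpha\epsilon/n$.

In \cite{BRS}, the bound \eqref{eq:L2} is attributed to the decay $|\widehat\varphi(\xi)|\lesssim(1+|\xi|)^{-n/2-\epsilon}$. This decay does not imply it. The kernel $\chi$ has such decay but violates \eqref{eq:approx}: for $1<|x|<2$, the map $t\mapsto\chi_t(x)$ jumps at $t=|x|$, while $t\mapsto\chi_t*\eta_\delta(x)$ is continuous. We make no claim under the decay assumption alone. The point has no bearing on Theorem \ref{thm:main}.
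\end{remark}

\section{Proof of Theorem \ref{thm:weigt}}

Taking absolute values does not increase the variation, so we may assume that $f\geq0$. By H\"older's inequality, $M_\alpha f\lesssim M_0f+\norm{f}_{L^{n/(n-1)}}$, so $M_\alpha f$ is locally integrable. Let
\[
Nf(x)=\sup_{t>0}t^{\alpha-1}|(\chi_t-\chi_{2t})*f(x)|.
\]
By \eqref{eq:diffLp}, it suffices to prove the two estimates
\begin{align}
|D^hM_\alpha f(x)|&\lesssim Nf(x)+Nf(x+h)\quad\text{for almost every }x,\label{eq:pointwise}\\
\norm{Nf}_{L^p}&\lesssim|f|_{\BV}.\label{eq:N}
\end{align}

\subsection{A pointwise estimate}
We combine the argument of Kinnunen and Saksman \cite{KS} with the comparison of an optimal ball and its dilate, which is used in \cite{Weigt} and \cite{BGMW}.

Fix $x$ with $M_\alpha f(x)<\infty$, and write $a(t)=\chi_t*f(x)$. Consider any radius $t$ with $t^\alpha a(t)\geq2^{-\alpha/2}M_\alpha f(x)$. Since $(2t)^\alpha a(2t)\leq M_\alpha f(x)$, we have $a(2t)\leq2^{-\alpha/2}a(t)$, and therefore
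\[
(1-2^{-\alpha/2})\,t^{\alpha-1}a(t)\leq t^{\alpha-1}\big(a(t)-a(2t)\big)\leq Nf(x).
\]
The inclusion $B(x,t)\subset B(x+h,t+|h|)$ and the positivity of $f$ give
\[
M_\alpha f(x+h)\geq(1+|h|/t)^{\alpha-n}\,t^\alpha a(t)\geq t^\alpha a(t)-n|h|\,t^{\alpha-1}a(t).
\]
Hence $t^\alpha a(t)-M_\alpha f(x+h)\lesssim|h|\,Nf(x)$. Taking the supremum over the radii considered, we get
\[
M_\alpha f(x)-M_\alpha f(x+h)\lesssim|h|\,Nf(x).
\]
Exchanging the roles of $x$ and $x+h$ proves \eqref{eq:pointwise}.

\subsection{Reduction to a Lipschitz kernel}
The vector field
\[
V(x)=(V^1,\dots,V^n)(x)=\frac{x}{n|B(0,1)|}\big(\min\{1,|x|^{-n}\}-2^{-n}\big)_+
\]
is Lipschitz and compactly supported. As $\dive(x|x|^{-n})=0$ away from the origin, $\dive V=\chi-\chi_2$ almost everywhere. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. By dominated convergence, for every $x$ and $t$,
\[
t^{-1}(\chi_t-\chi_{2t})*f(x)=\sum_{i=1}^n\partial_i(V_t^i)*f(x)
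=\sum_{i=1}^n\lim_{j\to\infty}V_t^i*D^{e_i/j}f(x).
\]
It follows that
\[
Nf\leq\sum_{i=1}^n\liminf_{j\to\infty}M_\alpha^{V^i}D^{e_i/j}f .
\]
Each $V^i$ is a kernel of the kind treated in \S\S\ref{sec:smooth}. Fatou's lemma and Proposition \ref{prop:full} now give \eqref{eq:N}. \qed

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\newblock {\em Functions of bounded variation and free discontinuity problems}.
\newblock Oxford University Press, 2000.

\bibitem{BGMW}
D.~Beltran, C.~Gonz\'alez-Riquelme, J.~Madrid, and J.~Weigt.
\newblock Continuity of the gradient of the fractional maximal operator on $W^{1,1}(\R^d)$.
\newblock arXiv:2102.10206 (2021).

\bibitem{BRS}
D.~Beltran, J.~P. Ramos, and O.~Saari.
\newblock Regularity of fractional maximal functions through Fourier multipliers.
\newblock {\em J. Funct. Anal.}, 276(6):1875--1892, 2019.
\newblock Statements are quoted from arXiv:1803.02581.

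\bibitem{CM}
E.~Carneiro and J.~Madrid.
\newblock Derivative bounds for fractional maximal functions.
\newblock {\em Trans. Amer. Math. Soc.}, 369(6):4063--4092, 2017.

\bibitem{CDDD}
A.~Cohen, W.~Dahmen, I.~Daubechies, and R.~DeVore.
\newblock Harmonic analysis of the space BV.
\newblock {\em Rev. Mat. Iberoamericana}, 19(1):235--263, 2003.

\bibitem{Evans}
L.~C. Evans.
\newblock {\em Partial differential equations}.
\newblock American Mathematical Society, second edition, 2010.

\bibitem{HRS}
F.~Hernandez, B.~Rai\c{t}\u{a}, and D.~Spector.
\newblock Endpoint $L^1$ estimates for Hodge systems.
\newblock arXiv:2108.06857 (2021).

\bibitem{KS}
J.~Kinnunen and E.~Saksman.
\newblock Regularity of the fractional maximal function.
\newblock {\em Bull. London Math. Soc.}, 35(4):529--535, 2003.

\bibitem{Kurka}
O.~Kurka.
\newblock On the variation of the Hardy--Littlewood maximal function.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 40(1):109--133, 2015.

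\bibitem{Long}
Z.~Long.
\newblock Endpoint gradient bounds for centered convex maximal operators and probability kernels.
\newblock arXiv:2610.35760 (2026).

\bibitem{OpenAI}
OpenAI.
\newblock An endpoint gradient bound for the centered disk maximal operator.
\newblock Preprint, \texttt{github.com/openai/math} (2026).

\bibitem{Spector}
D.~Spector.
\newblock An optimal Sobolev embedding for $L^1$.
\newblock {\em J. Funct. Anal.}, 279:108559, 2020.

\bibitem{Weigt}
J.~Weigt.
\newblock Endpoint Sobolev bounds for fractional Hardy--Littlewood maximal operators.
\newblock {\em Math. Z.}, 301:2317--2337, 2022. arXiv:2010.05561.

\end{thebibliography}

\end{document}
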